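\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\sg}{\sigma}
\newcommand{\Hh}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathrm H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ep}{\varepsilon}

\title[The noisy-transformer dichotomy by elementary means]{An elementary proof of the phase-transition dichotomy for the noisy transformer model}
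\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mun and Rosenzweig showed that the phase transition of the noisy-transformer free energy on $\Sd$, $d\ge2$, is continuous exactly when $I_{d/2+1}(\beta)/I_{d/2}(\beta)\le1/d$. Their argument rests on the sharp Beckner--Onofri inequality and the classification of its extremals. We give a short proof of their full theorem that uses no sharp functional inequality. The triangle inequality, applied to a power series for the partition function, shows that a minimizer with nonzero mean is axially symmetric and has positive Gegenbauer coefficients. In the stated range of $\beta$, one integration by parts excludes such a minimizer at the linear-stability threshold. A minimizer with zero mean is uniform by the second variation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In the mean-field description of transformers \cite{GLPR25}, tokens are points of the sphere $\Sd$, and unnormalized self-attention makes them attract each other through the kernel $e^{\beta x\cdot y}$, where $\beta>0$. When Brownian noise is added, equilibrium is decided by a competition between this attraction and entropy. This note concerns the resulting variational problem.

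Fix $d\ge2$. Integrals with no indicated measure are taken against the uniform probability measure $\sg$ on $\Sd$, and $\ip{\cdot}{\cdot}$ is the corresponding pairing. Set
\begin{equation}
 W_\beta(x,y):=\frac{e^{\beta x\cdot y}-m_d(\beta)}{\beta},
 \qquad
 Tf(x):=\int W_\beta(x,y)f(y)\,d\sg(y),
\end{equation}
where the constant $m_d(\beta):=\int e^{\beta x_1}$ makes $T1=0$. At coupling $K\ge0$, the free energy of a probability density $q$ is
\begin{equation}\label{eq:free-energy}
 \F_K(q):=\Ent(q)-K\ip{q}{Tq},
 \qquad \Ent(q):=\int q\log q .
\end{equation}
We identify $q$ with $q\sg$ and put $\F_K=+\infty$ on probability measures without a density. Note that $\F_K(1)=0$. Minimizers are always global. A \emph{critical point} is a solution of the Kirkwood--Monroe equation
\begin{equation}\label{eq:KM}
 q=\frac{e^{2KTq}}{\int e^{2KTq}},
\end{equation}
and is therefore smooth and positive.

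Two couplings are to be compared. The \emph{critical coupling} $K_c$ is the supremum of those $K$ for which $\sg$ is the only minimizer of $\F_K$. The \emph{linear-stability threshold} $K_\#$ is the largest $K$ for which the second variation at $\sg$ is nonnegative. We write $K_1$ for the analogous threshold among spherical harmonics of degree one. The transition is \emph{continuous} if $\sg$ is the only minimizer at $K_c$ and the only weak limit point of any sequence of minimizers at couplings $K_n\downarrow K_c$. It is \emph{discontinuous} otherwise.

The relation between $K_c$, $K_\#$ and the type of transition was developed on the torus by Chayes and Panferov \cite{CP10} and by Carrillo et al.\ \cite{CGPS20}. Shalova and Schlichting \cite{SS24} studied bifurcations and sufficient conditions for discontinuity on spheres. On the circle, Balasubramanian et al.\ \cite{BBR25} rewrote the stationary equation as a quadratic system for Fourier coefficients, and Mun and Rosenzweig \cite{MR26a} derived the sharp dichotomy from the Lebedev--Milin inequality; the revised version of \cite{BBR25} also contains this dichotomy. Mun and Rosenzweig then settled every dimension \cite[Theorem~1.1]{MR26b}. Our purpose is to give a simpler proof of their theorem, in which $I_\nu$ denotes the modified Bessel function of the first kind.

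\begin{thm}[Mun--Rosenzweig]\label{thm:main}
Let $d\ge2$. Exactly one number $\beta_*^{(d)}>0$ satisfies
\begin{equation}\label{eq:beta-star}
 \frac{I_{d/2+1}(\beta_*^{(d)})}{I_{d/2}(\beta_*^{(d)})}=\frac1d .
\end{equation}
For all $\beta>0$,
\begin{equation}\label{eq:Ksharp}
 K_\#=K_1=\frac{\beta^{d/2}}{2^{d/2}\Gamma(d/2)I_{d/2}(\beta)} .
\end{equation}
Moreover:
\begin{enumerate}[(1)]
\item For $0<\beta\le\beta_*^{(d)}$, the only minimizer of $\F_K$ with $0\le K\le K_\#$ is $\sg$, one has $K_c=K_\#$, and the transition is continuous.
\item For $\beta>\beta_*^{(d)}$, one has $K_c<K_\#$, the measure $\sg$ is not a minimizer when $K>K_c$, and the transition is discontinuous.
\item For all $\beta>0$ and $0\le K\le K_c/2$, the only critical point of $\F_K$ is $q\equiv1$. If $\beta\le\beta_*^{(d)}$, this is the range $0\le K\le K_\#/2$.
\end{enumerate}
\end{thm}

The difficulty lies in (1). The proof in \cite{MR26b} bounds the entropy of every density from below by the dual of Beckner's sharp inequality \cite{Bec93}, and compares this bound with the interaction through a heat-kernel regularization. Uniqueness at $K_\#$ then requires the Carlen--Loss classification of extremals \cite{CL92} and an analysis of their harmonic projections. We use none of these ingredients. We examine a single minimizer $q$ at $K=K_\#$, in three steps.
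\begin{enumerate}[(a)]
\item We expand the partition function in the moments of $q$. Minimality forces equality in the triangle inequality for this series. If the mean $\int xq$ is nonzero, it follows that $q$ is axially symmetric and that its Gegenbauer coefficients $a_\ell$ are all positive.
\item For such a $q$, an integration by parts gives
\[
 \sum_{\ell\ge1}\bigl(\ell\lambda_\ell-(\ell+d-1)\lambda_{\ell+1}\bigr)s_\ell\,a_\ell a_{\ell+1}=0,
\]
where the $\lambda_\ell$ are the eigenvalues of $T$ and $s_\ell>0$. When $\beta\le\beta_*^{(d)}$ the left side is positive. Hence the mean of $q$ is zero.
\item Once the mean is zero, the perturbations $x_jq$ preserve mass, and the second variation along them forces $q\equiv1$.
\end{enumerate}
Beyond standard real analysis, we quote only textbook formulas for spherical harmonics and Bessel functions. Each is stated where it is needed.

All three steps have precedents. Replacing coefficients by their moduli is the Hardy--Littlewood majorant argument, and its equality case was used to prove symmetry of ground states by Lenzmann and Sok \cite{LS18} and by Bugiera et al.\ \cite{BLS19}. The termwise positivity in (a) is that of the first Griffiths inequality \cite{Gin70}. The identity in (b) is of Kazdan--Warner type \cite{KW74}, and for $d=2$ it is the first equation of the system in \cite[Theorem~2.1]{BBR25}. Step (c) adapts an argument of Frank and Lieb \cite{FL10}, which goes back to Hersch \cite{Her70}. Obtaining the required centering from a Kazdan--Warner identity is also a known device for Sobolev inequalities; see Hang and Wang \cite{HW22}. The contribution here is step (a) on the sphere, which gives the identity in (b) a sign. For parts (2) and (3), the quartic perturbation and the entropy identity are those of \cite{MR26b}, and the deduction of the transition type follows \cite{CP10,CGPS20}. We prove all of these in shortened form.

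Section~\ref{sec:formulation} collects the variational preliminaries. Section~\ref{sec:alignment} carries out steps (a)--(c). Section~\ref{sec:coefficients} checks the sign condition on the eigenvalues, and Section~\ref{sec:quartic} constructs a competitor for $\beta>\beta_*^{(d)}$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof-main}.

\section{Variational preliminaries}\label{sec:formulation}

We refer to \cite{AH12} for spherical harmonics. The spaces $\Hh_\ell$ of harmonics of degree $\ell\ge0$ decompose $L^2(\sg)$ orthogonally, and $-\Delta=\ell(\ell+d-2)$ on $\Hh_\ell$, where $\Delta$ is the Laplace--Beltrami operator. By the classical Funk--Hecke formula for the exponential, $T$ acts on $\Hh_\ell$, $\ell\ge1$, as multiplication by
\begin{equation}\label{eq:lambda}
 \lambda_\ell=\frac{\Gamma(d/2)}{\beta}\Bigl(\frac2\beta\Bigr)^{d/2-1}I_{\ell+d/2-1}(\beta)>0 .
\end{equation}
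Put $r_\ell:=\lambda_\ell/\lambda_1$. For $f\in\Hh_\ell$ with $\ell\ge1$, we have $\F_K(1+\ep f)=\frac12(1-2K\lambda_\ell)\norm{f}_2^2\,\ep^2+O(\ep^3)$. Therefore
\begin{equation}\label{eq:thresholds}
 K_1=\frac1{2\lambda_1},\qquad K_\#=\frac1{2\sup_{\ell\ge1}\lambda_\ell},\qquad K_c\le K_\# .
\end{equation}

\begin{lemma}[Minimizers and the critical coupling]\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item Each $\F_K$ has a minimizer. If $K_n\to K$ and $q_n$ minimizes $\F_{K_n}$, then every weak limit point of $(q_n)$ minimizes $\F_K$.
\item One has $\F_K\ge0$ if and only if $K\le K_c$. For $K<K_c$, the only minimizer is $\sg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability measures on $\Sd$ form a weakly compact set, on which the entropy is lower semicontinuous and the interaction is continuous and bounded. This gives (i). For $0\le K<K'$,
\[
 \F_K=\frac K{K'}\F_{K'}+\Bigl(1-\frac K{K'}\Bigr)\Ent .
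\]
Since $\Ent$ is positive except at $\sg$, the inequality $\F_{K'}\ge0$ makes $\sg$ the only minimizer for every $K<K'$. Thus $\F_{K'}\ge0$ implies $K'\le K_c$, and $\sg$ is the only minimizer for every $K<K_c$. Finally, $\F_{K_c}\ge0$ follows by letting $K\uparrow K_c$, and is trivial if $K_c=0$.
\end{proof}

The next statement yields both part (3) of Theorem~\ref{thm:main} and the discontinuity in part (2).

\begin{prop}[Nonuniform critical points]\label{prop:critical}
If $q\not\equiv1$ is a critical point of $\F_K$, then $2K>K_c$ and $\max q\ge K_\#/K$.
\end{prop}

\begin{proof}
Integrating the logarithm of \eqref{eq:KM} against $q-1$ gives
\begin{equation}\label{eq:entropy-identity}
 \int(q-1)\log q=2K\ip{q}{Tq}.
\end{equation}
This says that $\F_{2K}(q)=\int\log q$, which is negative by Jensen's inequality. Hence $2K>K_c$ by Lemma~\ref{lem:basic}(ii). The left side of \eqref{eq:entropy-identity} is at least $\norm{q-1}_2^2/\max q$, by the mean value theorem and $\max q\ge1$. The right side is at most $(K/K_\#)\norm{q-1}_2^2$ by \eqref{eq:thresholds}. This proves the second claim.
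\end{proof}

\section{The phase-alignment mechanism}\label{sec:alignment}

We begin by expanding the kernel in monomials with nonnegative integrals. Choose any orthonormal basis $e_1,\dots,e_d$ of $\R^d$, with coordinates $x_1,\dots,x_d$, and set
\[
 \zeta:=\frac{x_1+ix_2}{\sqrt2},\qquad
 p_\alpha:=\zeta^{\alpha_1}\bar\zeta^{\alpha_2}x_3^{\alpha_3}\cdots x_d^{\alpha_d},\qquad
 M_\alpha(f):=\int p_\alpha f,\qquad \alpha\in\mathbb N_0^d .
\]
The monomials $p_\alpha$ are bounded by one and closed under products and conjugation. They span the polynomials, so the moments $M_\alpha(f)$ determine $f$. Rotations of the $\zeta$-plane and sign changes of $x_3,\dots,x_d$ show that
\begin{equation}\label{eq:monomial-sign}
 \int p_\alpha>0\quad\text{if $\alpha_1=\alpha_2$ and $\alpha_3,\dots,\alpha_d$ are even},
 \qquad \int p_\alpha=0\quad\text{otherwise}.
\end{equation}
Since $x\cdot y=\zeta(x)\overline{\zeta(y)}+\overline{\zeta(x)}\zeta(y)+\sum_{j\ge3}x_jy_j$, we also have
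\begin{equation}\label{eq:kernel-series}
 e^{\beta x\cdot y}=\sum_\alpha\frac{\beta^{|\alpha|}}{\alpha!}\,p_\alpha(x)\overline{p_\alpha(y)} .
\end{equation}
Below, writing $z\ge0$ for a complex number includes the assertion that $z$ is real.

\begin{lemma}[Phase alignment]\label{lem:alignment}
Let $K>0$ and let $q$ minimize $\F_K$. Then $q$ is a critical point. Moreover, in every orthonormal basis and for all multi-indices $\alpha^1,\dots,\alpha^N$,
\begin{equation}\label{eq:alignment}
 \int p_{\alpha^1}\cdots p_{\alpha^N}>0
 \quad\Longrightarrow\quad
 M_{\alpha^1}(q)\cdots M_{\alpha^N}(q)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The weights $w_\alpha:=2K\beta^{|\alpha|-1}/\alpha!$ are positive and summable. Write $\norm{c}_w^2:=\sum_\alpha w_\alpha|c_\alpha|^2$ and $C:=Km_d(\beta)/\beta$. By \eqref{eq:kernel-series}, every probability density $g$ satisfies
\[
 \F_K(g)=\Ent(g)-\tfrac12\norm{M(g)}_w^2+C .
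\]
Call a bounded complex family $c=(c_\alpha)$ \emph{admissible} if exchanging $\alpha_1$ and $\alpha_2$ conjugates $c_\alpha$. Each $M(g)$ is admissible, and if $c$ is admissible then so is $|c|:=(|c_\alpha|)$. For admissible $c$ the function $u_c:=\sum_\alpha w_\alpha c_\alpha\overline{p_\alpha}$ is real and continuous, and we define
\[
 Z(c):=\int e^{u_c},\qquad g_c:=\frac{e^{u_c}}{Z(c)},\qquad
 \Phi(c):=\tfrac12\norm{c}_w^2-\log Z(c)+C .
\]
Because $\int u_cg=\sum_\alpha w_\alpha c_\alpha\overline{M_\alpha(g)}$, expanding the square gives
\begin{equation}\label{eq:duality}
 \F_K(g)+\tfrac12\norm{c-M(g)}_w^2=\Phi(c)+\int g\log\frac{g}{g_c}.
\end{equation}
The choice $g=g_c$ shows that $\Phi(c)\ge\min\F_K$ for all admissible $c$. Now take $g=q$ and $c=M(q)$. The left side of \eqref{eq:duality} equals $\min\F_K$, and the last integral is positive unless $q=g_c$. Hence $q=g_c$, which is \eqref{eq:KM}, and $c$ minimizes $\Phi$.

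In particular $\Phi(c)\le\Phi(|c|)$, that is, $Z(c)\ge Z(|c|)$. Expanding the exponential gives the absolutely convergent series
\begin{equation}\label{eq:Z-series}
 Z(c)=\sum_{N\ge0}\frac1{N!}\sum_{\alpha^1,\dots,\alpha^N}
 \Bigl(\prod_{j=1}^Nw_{\alpha^j}c_{\alpha^j}\Bigr)\int\overline{p_{\alpha^1}\cdots p_{\alpha^N}} .
\end{equation}
The integrals are nonnegative by \eqref{eq:monomial-sign}, so $Z(|c|)$ is the sum of the moduli of these terms. Thus $Z(c)\ge Z(|c|)$ forces each term to equal its modulus, which is \eqref{eq:alignment}.
\end{proof}

We now exploit the freedom in the choice of basis. Put $t:=x_1$, and let $Y_0=1,Y_1,Y_2,\dots$ be the orthonormal polynomials in $t$ for $L^2(\sg)$, with positive leading coefficients. These are the normalized Gegenbauer polynomials (Chebyshev polynomials if $d=2$). They form an orthonormal basis of the square-integrable functions of $t$, one has $Y_\ell\in\Hh_\ell$, and they obey the three-term recurrence
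\begin{equation}\label{eq:recurrence}
 t=s_0Y_1,\qquad tY_\ell=s_\ell Y_{\ell+1}+s_{\ell-1}Y_{\ell-1}\quad(\ell\ge1),
\end{equation}
with $s_\ell=\ip{tY_\ell}{Y_{\ell+1}}\in(0,1]$; see \cite[Chapter~2]{AH12}.

\begin{prop}[Minimizers with nonzero mean]\label{prop:positive}
Let $K>0$, let $q$ minimize $\F_K$, and suppose that $\xi:=\int xq\ne0$. Take $e_1=\xi/|\xi|$. Then $q=\sum_{\ell\ge0}a_\ell Y_\ell$, with $a_0=1$ and $a_\ell>0$ for all $\ell$.
\end{prop}

\begin{proof}
Complete $e_1$ to an orthonormal basis in any way. Then $\int\zeta q=\int\bar\zeta q=|\xi|/\sqrt2>0$. We may therefore add factors $\zeta$ and $\bar\zeta$ in \eqref{eq:alignment} and divide by their moments. For any integers $j,k\ge0$, this gives
\begin{equation}\label{eq:alignment2}
 \int\zeta^j\bar\zeta^k\,p_{\alpha^1}\cdots p_{\alpha^N}>0
 \quad\Longrightarrow\quad
 M_{\alpha^1}(q)\cdots M_{\alpha^N}(q)\ge0 .
\end{equation}

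By \eqref{eq:monomial-sign}, $\int\zeta^{2\alpha_2}\bar\zeta^{2\alpha_1}p_\alpha^2>0$ for every $\alpha$. Hence $M_\alpha(q)^2\ge0$, so all moments of $q$ are real. The reflection $x_2\mapsto-x_2$ conjugates each $p_\alpha$, so it preserves the moments of $q$, and therefore $q$ itself. Here $e_2$ is an arbitrary unit vector orthogonal to $e_1$. Two distinct points $x,x'\in\Sd$ with $x_1=x_1'$ are exchanged by the reflection with $e_2=(x-x')/|x-x'|$. Thus $q$ depends only on $t$, and $q=\sum_\ell a_\ell Y_\ell$ with $a_0=1$.

With $c=M(q)$, we have $q=e^{u_c}/Z(c)$. Expanding as in \eqref{eq:Z-series},
\[
 Z(c)\int\zeta^\ell q=\sum_{N\ge0}\frac1{N!}\sum_{\alpha^1,\dots,\alpha^N}
 \Bigl(\prod_{j=1}^Nw_{\alpha^j}c_{\alpha^j}\Bigr)\int\overline{\bar\zeta^\ell\,p_{\alpha^1}\cdots p_{\alpha^N}} .
\]
Every term is nonnegative by \eqref{eq:monomial-sign} and \eqref{eq:alignment2}. The term with $N=\ell$ and all $p_{\alpha^j}=\zeta$ is positive. Since $\zeta^\ell$ is a harmonic polynomial, homogeneous of degree $\ell$, we conclude that
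\[
 0<\int\zeta^\ell q=a_\ell\int\zeta^\ell Y_\ell .
\]
Finally, $t=(\zeta+\bar\zeta)/\sqrt2$, so \eqref{eq:monomial-sign} shows that $\int\zeta^\ell t^k$ is zero for $k<\ell$ and positive for $k=\ell$. Hence $\int\zeta^\ell Y_\ell>0$, and $a_\ell>0$.
\end{proof}

To put these signs to use, we test the equation against the vector field $\nabla t$, where $\nabla$ is the gradient on the sphere. The coefficients that appear are
\begin{equation}\label{eq:gamma}
 \gamma_\ell:=\ell r_\ell-(\ell+d-1)r_{\ell+1},\qquad \ell\ge1 .
\end{equation}

\begin{lemma}[Kazdan--Warner identity]\label{lem:KW}
If $q=\sum_{\ell\ge0}a_\ell Y_\ell$ is a critical point of $\F_{K_1}$, then
\begin{equation}\label{eq:KW}
 \sum_{\ell\ge1}\gamma_\ell\,s_\ell\,a_\ell a_{\ell+1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:recurrence} and the eigenvalues of $\Delta$ into $2\nabla t\cdot\nabla Y_\ell=\Delta(tY_\ell)-t\Delta Y_\ell-Y_\ell\Delta t$. The result is
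\[
 \nabla t\cdot\nabla Y_\ell=(\ell+d-2)s_{\ell-1}Y_{\ell-1}-\ell s_\ell Y_{\ell+1},\qquad\ell\ge1 .
\]
Since $2K_1\lambda_\ell=r_\ell$, equation \eqref{eq:KM} reads $\log q=\mathrm{const}+\sum_{\ell\ge1}r_\ell a_\ell Y_\ell$. The $a_\ell$ decay faster than any power of $\ell$ because $q$ is smooth, so we may differentiate and rearrange termwise. Using $-\Delta t=(d-1)s_0Y_1$ and integrating by parts, we find
\begin{align*}
 (d-1)s_0a_1=\int\nabla t\cdot\nabla q&=\int q\,\nabla t\cdot\nabla\log q\\
 &=\sum_{\ell\ge1}r_\ell a_\ell\bigl[(\ell+d-2)s_{\ell-1}a_{\ell-1}-\ell s_\ell a_{\ell+1}\bigr].
\end{align*}
As $r_1=a_0=1$, the last sum equals $(d-1)s_0a_1-\sum_{\ell\ge1}\gamma_\ell s_\ell a_\ell a_{\ell+1}$.
\end{proof}

\begin{thm}[Endpoint uniqueness criterion]\label{thm:criterion}
Suppose that the $\gamma_\ell$ are nonnegative and not all zero. Then $\sg$ is the only minimizer of $\F_{K_1}$.
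\end{thm}

\begin{proof}
Let $q$ be a minimizer; it is a critical point by Lemma~\ref{lem:alignment}. If its mean were nonzero, Proposition~\ref{prop:positive} would make the left side of \eqref{eq:KW} positive. Hence $\int xq=0$.

It follows that $(1+\ep x_j)q$ is a probability density for $|\ep|<1$. The second derivative of its free energy at $\ep=0$ is nonnegative, which means that
\[
 \frac{2K_1}{\beta}\iint x_jy_j\,e^{\beta x\cdot y}q(x)q(y)\le\int x_j^2q .
\]
Set $Q(f):=\iint(x\cdot y)e^{\beta x\cdot y}f(x)f(y)$. Summing over $j$ gives $Q(q)\le\beta\lambda_1$. On the other hand, $Tx_j=\lambda_1x_j$ shows that $\int(x\cdot y)e^{\beta x\cdot y}\,d\sg(y)=\beta\lambda_1$ for all $x\in\Sd$. Therefore $Q(q)=\beta\lambda_1+Q(q-1)$. Differentiating \eqref{eq:kernel-series} in $\beta$, we obtain
\[
 0\ge Q(q-1)=\sum_{\alpha\ne0}\frac{|\alpha|\,\beta^{|\alpha|-1}}{\alpha!}\,|M_\alpha(q-1)|^2 .
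\]
Since also $M_0(q-1)=0$, all moments of $q-1$ vanish, and $q\equiv1$.
\end{proof}

\section{Bessel ratios and the continuous regime}\label{sec:coefficients}

It remains to find the signs of the $\gamma_\ell$. By \eqref{eq:lambda},
\begin{equation}\label{eq:ratios}
 \frac{r_{\ell+1}}{r_\ell}=\rho_{\ell+d/2-1}(\beta),\qquad\text{where}\quad
 \rho_\nu(\beta):=\frac{I_{\nu+1}(\beta)}{I_\nu(\beta)} .
\end{equation}
The monotonicity properties of $\rho_\nu$ are well known (see \cite{Seg21}), and we include a short derivation.

\begin{lemma}[Eigenvalue ratios]\label{lem:bessel}
Equation \eqref{eq:beta-star} has exactly one positive solution, and $\lambda_1>\lambda_2>\cdots$ for every $\beta>0$. If $\beta>\beta_*^{(d)}$, then $r_2>1/d$. If $\beta\le\beta_*^{(d)}$, then $\gamma_1\ge0$ and $\gamma_\ell>0$ for all $\ell\ge2$.
\end{lemma}

\begin{proof}
For $\nu>0$, Poisson's integral and the differentiation formula \cite[(10.32.2), (10.29.4)]{DLMF} state that
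\[
 \beta^{-\nu}I_\nu(\beta)=C_\nu\int_{-1}^1e^{\beta\tau}(1-\tau^2)^{\nu-1/2}\,d\tau,
 \qquad
 \frac{d}{d\beta}\bigl(\beta^{-\nu}I_\nu(\beta)\bigr)=\beta^{-\nu}I_{\nu+1}(\beta),
\]
with $C_\nu>0$. Let $\tau\in(-1,1)$ be a random variable with density proportional to this integrand. Then
\[
 \rho_\nu(\beta)=\mathbb E[\tau]=\mathbb E[\tau\tanh(\beta\tau)],
\]
where the second equality comes from pairing $\tau$ with $-\tau$. In particular $0<\rho_\nu<1$. The law of $\tau$ is symmetric at $\beta=0$ and concentrates at $1$ as $\beta\to\infty$, so $\rho_\nu$ has limits $0$ and $1$ at the two ends. Moreover,
\[
 \partial_\beta\rho_\nu=\operatorname{Var}(\tau)>0,
 \qquad
 \partial_\nu\rho_\nu=\operatorname{Cov}\bigl(\tau\tanh(\beta\tau),\,\log(1-\tau^2)\bigr)<0 .
\]
The covariance is negative because its first argument increases strictly with $|\tau|$ and its second decreases strictly.

By \eqref{eq:ratios}, the $\lambda_\ell$ therefore decrease, and $r_2=\rho_{d/2}(\beta)$ crosses $1/d$ exactly once, from below. If $\beta\le\beta_*^{(d)}$, then $r_{\ell+1}/r_\ell\le\rho_{d/2}(\beta)\le1/d$ for all $\ell\ge1$, and hence
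\[
 \gamma_\ell\ge\Bigl(\ell-\frac{\ell+d-1}{d}\Bigr)r_\ell=\frac{(\ell-1)(d-1)}{d}\,r_\ell .\qedhere
\]
\end{proof}

\section{The quartic competitor}\label{sec:quartic}

When $\gamma_1=1-dr_2$ is negative, a small perturbation of the uniform density lowers the free energy at $K_1$. We use the two-mode perturbation of \cite[Section~5]{MR26b}. A single choice of the degree-two amplitude works for all $\beta$, so no optimization is needed.

\begin{lemma}[Quartic competitor]\label{lem:quartic}
If $r_2>1/d$, then $\F_{K_1}$ takes a negative value.
\end{lemma}

\begin{proof}
Let $h:=\frac{dt^2-1}{2(d-1)}\in\Hh_2$ and $A:=\frac1{d(d+2)}$. The moments $\int t^2=1/d$ and $\int t^4=3A$ give
\[
 \int t^2h=A,\qquad \int h^2=\frac{dA}{2(d-1)} .
\]
Put $f:=\ep t+\ep^2h$, so that $1+f$ is a probability density for small $\ep$. We have
\begin{gather*}
 (1+f)\log(1+f)=f+\tfrac12f^2-\tfrac16f^3+\tfrac1{12}f^4+O(|\ep|^5),\\
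 K_1\ip{f}{Tf}=\frac{\ep^2}2\int t^2+\frac{r_2\,\ep^4}2\int h^2 .
\end{gather*}
Odd functions of $t$ integrate to zero, and so
\begin{align*}
 \F_{K_1}(1+f)&=\Bigl[\frac{1-r_2}2\int h^2-\frac12\int t^2h+\frac1{12}\int t^4\Bigr]\ep^4+O(|\ep|^5)\\
 &=\frac{A(1-dr_2)}{4(d-1)}\,\ep^4+O(|\ep|^5).
\end{align*}
This is negative for small $\ep\ne0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bessel} gives the existence and uniqueness of $\beta_*^{(d)}$ and shows that $\lambda_1$ is the largest eigenvalue. Thus \eqref{eq:Ksharp} follows from \eqref{eq:lambda} and \eqref{eq:thresholds}.

Let $\beta\le\beta_*^{(d)}$. By Lemma~\ref{lem:bessel} and Theorem~\ref{thm:criterion}, $\sg$ is the only minimizer of $\F_{K_\#}$. Lemma~\ref{lem:basic}(ii) and \eqref{eq:thresholds} then give $K_c=K_\#$, together with uniqueness at all smaller couplings. By Lemma~\ref{lem:basic}(i), minimizers at couplings $K_n\downarrow K_c$ have no weak limit point other than $\sg$. This proves (1).

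Let $\beta>\beta_*^{(d)}$. By Lemmas~\ref{lem:bessel} and~\ref{lem:quartic}, $\F_{K_\#}$ takes a negative value. Lemma~\ref{lem:basic}(ii) shows that $K_c<K_\#$ and that $\sg$ is not a minimizer for any $K>K_c$. Take minimizers $q_n$ at couplings $K_n>K_c$ decreasing to $K_c$. They are nonuniform critical points by Lemma~\ref{lem:alignment}, so Proposition~\ref{prop:critical} gives
\[
 \liminf_{n\to\infty}\,\max q_n\ge K_\#/K_c>1 .
\]
Suppose that $q_n\sg\to\sg$ weakly. Then the equicontinuous functions $Tq_n$ tend to zero pointwise, hence uniformly, and \eqref{eq:KM} gives $q_n\to1$ uniformly. This is a contradiction. By compactness, $(q_n)$ has a weak limit point other than $\sg$, so the transition is discontinuous. This proves (2).

Finally, Proposition~\ref{prop:critical} excludes nonuniform critical points for $K\le K_c/2$, while $q\equiv1$ always solves \eqref{eq:KM}. Together with (1), this proves (3).
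\end{proof}

\end{document}
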